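\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\M}{\hat{M}}
\newcommand{\T}{\hat{T}}
\newcommand{\F}{\hat{F}}
\newcommand{\hm}{\hat{\mu}}
\newcommand{\bs}{\bar{\sigma}}
\newcommand{\dnull}{\Delta_0}
\newcommand{\dhat}{\hat{\Delta}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CL}{\textup{(C5$_\Lambda$)}}

\title{Optimal comparison of return time tails in Chernov-Markarian-Zhang structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
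We sharpen a theorem of B\'alint and Kom\'alovics that compares the tail of a first return time with the tail of the associated Young tower. They require the set with return time $k$ to be expanded at rate $k^p$, $p>1$. We allow an arbitrary rate and obtain optimal bounds. Linear expansion is the exact threshold for the two tails to be comparable. Superlinear expansion makes regularly varying tails asymptotically proportional, with an explicit constant. Without geometric assumptions, the worst possible loss for tails of order $n^{-\alpha}$ is $(\log n)^{\alpha-1}$, and we give a necessary and sufficient condition for there to be no loss. Consequences include bounds on correlations and rates in the almost sure invariance principle.
\end{abstract}

\section{Introduction}

Slowly mixing billiards and related systems are usually analysed through two return times. One is the first return time $R$ to a subset $\M$ on which the dynamics is strongly hyperbolic. Its tail can be read off from the geometry. The other is the return time $h$ to the base $(\dnull,\mu_0)$ of a Young tower \cite{Y98,Y99}, and its tail governs the statistical properties. This paper determines how far apart the two tails can be, and when they are asymptotically proportional.

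We begin with the earlier work. In the scheme of Markarian \cite{Ma} and Chernov and Zhang \cite{CZ05}, called a Chernov-Markarian-Zhang (CMZ) structure in \cite{BMT}, $h$ is a sum of $\sigma$ consecutive values of $R$, where $\sigma$ has exponential tails. Suppose that the tail of $R$ is of order $n^{-\alpha}$, $\alpha>1$. The structure alone then gives
\begin{equation}\label{old}
(\log n)^{-1}n^{-\alpha}\ll\mu_0(h>n)\ll(\log n)^{\alpha}n^{-\alpha},
\end{equation}
see \cite[Proposition 5.1]{BMT}. Chernov and Zhang \cite{CZ08} removed the logarithm from the upper bound for several billiards with $\alpha=2$. Bruin, Melbourne and Terhesiu \cite{BMT}, following Sz\'asz and Varj\'u \cite{SV}, derived exact asymptotics from non-standard limit laws, a method confined to $\alpha\le2$. The closest work to ours is that of B\'alint and Kom\'alovics \cite{BK}. They assume, roughly, that the first return map expands the set $\{R=k\}$ by a factor $k^p$ with $p>1$, and prove that the two tails agree up to unspecified constants.

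Our aim is to \textit{replace $k^p$ by an arbitrary rate $\Lambda(k)$ and to find the optimal comparison}. With $L(n)=\max_{k\le n}\log(e+k/\Lambda(k))$, the answer for power tails is
\begin{equation}\label{new}
L(n)^{-1}n^{-\alpha}\ll\mu_0(h>n)\ll L(n)^{\alpha-1}n^{-\alpha}.
\end{equation}
The main features of the results are the following.

\textit{The threshold.} If $\Lambda(k)\gg k$, there is no loss in \eqref{new}. This includes linear expansion, the rate found in the stadium, which \cite{BK} does not cover. If $k/\Lambda(k)$ increases to infinity, however slowly, each side of \eqref{new} is attained by a piecewise affine system satisfying the Growth Lemma (the left side along a subsequence).

\textit{Exact asymptotics.} If $\Lambda(k)/k\to\infty$ and $R$ has a regularly varying tail, the ratio of the two tails converges to the mean of $\sigma$. Under the hypotheses of \cite{BK} we obtain a power saving in the error. At the threshold an additional factor appears, which we compute from the limit law of successive long excursions, provided this law exists.

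\textit{No geometric assumptions.} Every CMZ structure with exponential tails satisfies \eqref{new} with $L(n)=\log n$. So exactly one logarithm can be removed from the upper bound in \eqref{old}. We also show that the tail of $h$ is determined by the sum of $\log^2n$ consecutive values of $R$. This gives a necessary and sufficient condition for the absence of loss which does not refer to the tower.

\textit{The method.} As in \cite{CZ08,BK}, standard families are used to bound the probability of two long excursions. Estimates of this kind also appear in \cite{VZ,LPZ}. We allow long excursions to come in clusters, and bound all moments of the size of a cluster. For functions of Markov chains with a drift condition, Mikosch and Wintenberger \cite{MW13,MW14} related the tail of a sum over a regeneration cycle to large deviations and to the tail process of Basrak and Segers \cite{BS}. Our Theorems \ref{exact}(a) and \ref{criterion} are analogues of their results, and the factor $\kappa$ below is their cluster index. Our proofs do not rely on these results.

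Section \ref{conditions} lists the assumptions, and Section \ref{results} contains the main results. Consequences for moments, correlations and the almost sure invariance principle are drawn in Section \ref{corollaries}. Section \ref{examples} gives the examples, including those that prove optimality. The Appendix collects the metric definitions.

We write $f\ll g$ if $|f|\le Cg$ for large arguments, $f\asymp g$ if $f\ll g\ll f$, and $f\sim g$ if $f/g\to1$. The constant $C$ may change from line to line.

\section{Conditions}\label{conditions}

Conditions (C1)--(C4) are those of \cite{BK}. The last condition is weaker than theirs.

\medskip\noindent\textbf{(C1) Chernov-Markarian-Zhang structure}

The system $(M,T,\mu_M)$ has a two-sided CMZ structure whose inner tower has exponential tails. The metric requirements are given in the Appendix. The tail estimates use only the following facts.

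The set $\M\subset M$ has first return time $R$, and $\T=T^R$ preserves $\hm=\mu_M(\,\cdot\,|\M)$. A set $\dnull\subset\M$ carries a probability measure $\mu_0$, a countable partition $\mathcal P$, and a return time $\sigma$ constant on the elements of $\mathcal P$. The map $F_0=\T^\sigma$ preserves $\mu_0$. We put $\bs=\int\sigma\,d\mu_0$. Moreover:
\begin{itemize}
\item $\mu_0(\sigma>n)$ decays exponentially.
\item $R$ is constant on $\T^\ell A$ for $A\in\mathcal P$ and $0\le\ell<\sigma(A)$.
\item Let $\dhat=\{(y,\ell):y\in\dnull,\ 0\le\ell<\sigma(y)\}$, with tower map $\F$ and invariant measure $(\mu_0\times\text{counting})/\bs$. The semiconjugacy $(y,\ell)\mapsto\T^\ell y$ sends this measure to $\hm$.
\item The Gibbs-Markov property of $F_0$ gives
\begin{equation}\label{GM}
\mu_0(A\cap F_0^{-l}E)\le C\mu_0(A)\mu_0(E)
\end{equation}
for $l\ge1$, cylinders $A\in\bigvee_{0\le i<l}F_0^{-i}\mathcal P$, and sets $E$ measurable with respect to $\bigvee_{i\ge0}F_0^{-i}\mathcal P$.
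\end{itemize}
We lift functions from $\M$ to $\dhat$ without changing notation, write $\hm$ for the measure on $\dhat$ as well, and identify $\dnull$ with $\dnull\times\{0\}$.

\medskip\noindent\textbf{(C2) Standard pairs and families}

There is a class of standard pairs $(\gamma,\nu_\gamma)$. Here $\gamma\subset\M$ is a curve of length $|\gamma|$, called a standard curve, and $\nu_\gamma$ is a probability measure on it. As in the proofs of \cite{BK}, the density of $\nu_\gamma$ with respect to arclength is within a fixed factor of $1/|\gamma|$. A standard family $\G$ is a mixture $\nu_\G=\int\nu_\gamma\,d\lambda(\gamma)$ of standard pairs, with $\lambda$ a probability measure. The image of a standard pair under $\T$ is a countable standard family. Put
\[
\Z(\G)=\sup_{\eps>0}\frac1\eps\int\nu_\gamma\{x:d_\gamma(x,\partial\gamma)<\eps\}\,d\lambda(\gamma).
\]
The bounds on the densities give $\Z(\G)\asymp\int|\gamma|^{-1}d\lambda$. Hence, if a set $B$ meets every standard curve in total length at most $w$, then
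\begin{equation}\label{width}
\nu_\G(B)\le Cw\,\Z(\G).
\end{equation}

\medskip\noindent\textbf{(C3) Foliation of the level sets}

For each $k\ge2$ with $\hm(R=k)>0$, the measure $\hm(\,\cdot\,|R=k)$ is a standard family. Its image under $\T^m$ is denoted by $\G_m^{(k)}$.

\medskip\noindent\textbf{(C4) Unstable widths}

For some $t>1$ and all $k\ge2$, the set $\{R=k\}$ meets every standard curve in total length at most $Ck^{-t}$.

\medskip\noindent\textbf{(C5$_\Lambda$) Growth at rate $\Lambda$}

The sequence $\Lambda(k)\ge1$ is non-decreasing, and there are $\theta\in(0,1)$ and $p>1$ such that
\[
\Z(\G_m^{(k)})\le C\Big(\theta^m\frac{k^t}{\Lambda(k)}+k^{t-p}\Big)\qquad\text{for all }k\ge2,\ m\ge1.
\]
Condition (C5) of \cite{BK} is the case $\Lambda(k)=k^p$. The classical Growth Lemma \cite{CM} states that
\begin{equation}\label{growth}
\Z(\T^m\G)\le C(\theta^m\Z(\G)+1)
\end{equation}
for every standard family. Together with a first step estimate $\Z(\G_1^{(k)})\le Ck^t/\Lambda(k)$, it gives \CL{} with $p=t$.

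\section{The main results}\label{results}

\subsection{Necessary definitions}

\textbf{Decay rates.} Throughout, $r$ is a positive measurable function that is regularly varying with index $-\alpha<0$. That is, $r(\lambda x)/r(x)\to\lambda^{-\alpha}$ as $x\to\infty$ for each $\lambda>0$. We may assume that $r$ and $1/r$ are bounded on bounded sets. Put
\[
L_\Lambda(n)=\max_{1\le k\le n}\log\big(e+k/\Lambda(k)\big).
\]
Since $\Lambda\ge1$ is non-decreasing, $1\le L_\Lambda(n)\le\log(e+n)$ and
\begin{equation}\label{slow}
L_\Lambda(k)\le L_\Lambda(n)\le L_\Lambda(k)+\log(n/k)\qquad(k\le n).
\end{equation}
In particular $L_\Lambda$ is slowly varying. It is bounded exactly when $\Lambda(k)\gg k$.

\textbf{Return times.} Let $X_j=R\circ\T^j$ be the length of the $j$th excursion from $\M$. The return time of the Young tower for $T$ is $h=\sum_{0\le j<\sigma}X_j$, a function on $\dnull$. For $u\ge0$ put
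\[
H_u=\{R>u\},\qquad A_u=\{y\in\dnull:h(y)>u\}.
\]

\textbf{Tail process.} We say that $R$ has tail process $(\Theta_j)_{j\ge1}$ if, for each $m$, the law of $(X_1/X_0,\dots,X_m/X_0)$ under $\hm(\,\cdot\,|H_n)$ converges weakly to that of $(\Theta_1,\dots,\Theta_m)$ as $n\to\infty$. We then put $\Theta_0=1$ and $\Sigma=\sum_{j\ge1}\Theta_j$.

\subsection{Statement of the main results}

\begin{theorem}\label{main}
Let $T$ satisfy \textup{(C1)}, and let $\hm(H_n)\ll r(n)$. Either assume \textup{(C2)--(C4)} and \CL{} and put $L=L_\Lambda$, or assume nothing more and put $L(n)=\log(e+n)$.
\begin{itemize}
\item[(a)] We have $\mu_0(A_n)\ll n^{-1}\sum_{n/(2L(n))\le k\le n}r(k)$. In particular, if $\alpha>1$ or $L$ is bounded, then
\[
\mu_0(A_n)\ll\frac1{L(n)}\,r\Big(\frac n{L(n)}\Big).
\]
\item[(b)] If $\hm(H_n)\asymp r(n)$, then $\mu_0(A_n)\gg r(n)/L(n)$.
\end{itemize}
\end{theorem}

Thus parts (a) and (c) of the main theorem of \cite{BK} hold as soon as $\Lambda(k)\gg k$. (Their part (b) also allows irregular tails, which we do not consider.) The next result identifies the constant.

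\begin{theorem}\label{exact}
Let $T$ satisfy \textup{(C1)--(C4)} and \CL{} with $\Lambda(k)\gg k$.
\begin{itemize}
\item[(a)] If $\hm(H_n)\sim r(n)$ and $R$ has a tail process, then
\[
\lim_{n\to\infty}\frac{\mu_0(A_n)}{\hm(H_n)}=\bs\kappa,\qquad\text{where}\quad\kappa=\E\big[(1+\Sigma)^\alpha-\Sigma^\alpha\big]<\infty.
\]
\item[(b)] If $\hm(H_n)\sim r(n)$ and $\Lambda(k)/k\to\infty$, then $\mu_0(A_n)\sim\bs\,\hm(H_n)$.
\item[(c)] If $\hm(H_n)\ll r(n)$ and $\Lambda(k)=k^p$, as in \cite{BK}, then there is $\delta\in(0,1)$ such that, for large $n$,
\[
\bs\,\hm(H_n)-Cn^{-\alpha-\delta}\le\mu_0(A_n)\le\bs\,\hm(H_{n-n^{1-\delta}})+Cn^{-\alpha-\delta}.
\]
If $\alpha>1$, then also $\sum_{k>n}\mu_0(A_k)=\bs\sum_{k>n}\hm(H_k)+O(n^{1-\alpha-\delta/2})$.
\end{itemize}
\end{theorem}

For $\alpha>1$, the bounds in Theorem \ref{main} and the condition on $\Lambda$ in Theorem \ref{exact}(b) cannot be improved.

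\begin{theorem}\label{sharp}
Let $1<t<\alpha$, and let $\Lambda(k)\ge1$ and $k/\Lambda(k)$ be non-decreasing. Put $L=L_\Lambda$. Each of the following occurs for some system satisfying \textup{(C1)--(C4)}, \CL, the Growth Lemma \eqref{growth}, and $\hm(H_n)\sim c\,r(n)$ for a constant $c>0$.
\begin{itemize}
\item[(a)] If $k/\Lambda(k)\to\infty$: \ $\mu_0(A_n)\asymp r(n/L(n))/L(n)$.
\item[(b)] If $k/\Lambda(k)\to\infty$: \ $\liminf_{n}L(n)\mu_0(A_n)/r(n)<\infty$.
\item[(c)] If $\Lambda(k)=k$: \ $\limsup_n\mu_0(A_n)/\hm(H_n)>\bs$.
\end{itemize}
\end{theorem}

The last result describes the tail of $h$ for an individual system, without geometric hypotheses.

\begin{theorem}\label{criterion}
Let $T$ satisfy \textup{(C1)}. Put $m_n=\lceil\log^2n\rceil$ and
\[
b_n=m_n^{-1}\,\hm(X_0+\dots+X_{m_n-1}>n).
\]
Then $\limsup_n\mu_0(A_n)/r(n)=\bs\limsup_nb_n/r(n)$. If this value is finite, the same identity holds for the lower limits.
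\end{theorem}

So $\mu_0(A_n)\ll r(n)$ if and only if $b_n\ll r(n)$, and likewise for $\asymp$. Also $\mu_0(A_n)\sim\bs r(n)$ if and only if $b_n\sim r(n)$. As $b_n$ does not involve the tower, a loss cannot be avoided by choosing another exponential tower for $\T$.

Theorem \ref{sharp} is proved in Section \ref{examples}, and the other three theorems in this section.

\subsection{Some properties of regularly varying functions}

We use the following facts from \cite[Section 1.5]{BGT}. The convergence $r(\lambda x)/r(x)\to\lambda^{-\alpha}$ is locally uniform in $\lambda>0$, and $r(x)=x^{-\alpha+o(1)}$. By Karamata's theorem, a regularly varying $f$ with index $\beta$ satisfies
\[
\sum_{k\le n}f(k)\sim\frac{nf(n)}{\beta+1}\quad(\beta>-1),\qquad
\sum_{k\ge n}f(k)\sim\frac{nf(n)}{|\beta+1|}\quad(\beta<-1).
\]
Summation by parts then shows that $\hm(H_n)\ll r(n)$ implies
\begin{equation}\label{trunc}
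\int_{H_n}(R/n)^\beta\,d\hm\le Cr(n)\qquad(0<\beta<\alpha).
\end{equation}

\subsection{Pairs and clusters of long excursions}

On $\dhat$, let $\tau(y,\ell)=\sigma(y)-\ell$ be the time of the next visit to $\dnull$. It has exponential tails with respect to $\hm$. For $n,m\ge1$ define
\[
\rho(n,m)=\hm(X_0>n,\ X_m>n),\qquad\rho^*(n,m)=\hm(X_0>n,\ X_m>n,\ \tau>m).
\]

\begin{lemma}\label{indep}
Under \textup{(C1)}, $0\le\rho(n,m)-\rho^*(n,m)\le C\hm(H_n)^2$.
\end{lemma}

\begin{proof}
The set $\{X_0>n,\ \tau\le m\}$ is a union of sets $A\times\{\ell\}$ with $A\in\mathcal P$. On each of them $\tau$ is a constant $j\le m$, and $X_m(y,\ell)=X_{m-j}(F_0y)$. The set $E=\{y\in\dnull:X_{m-j}(y)>n\}$ is admissible in \eqref{GM}, and $\mu_0(E)\le\bs\,\hm(X_{m-j}>n)=\bs\,\hm(H_n)$. So the event $X_m>n$ has conditional probability at most $C\hm(H_n)$ on $A\times\{\ell\}$. Summing over these sets proves the lemma.
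\end{proof}

\begin{proposition}\label{pairs}
In either setting of Theorem \ref{main}, there are $B,\delta_0>0$ and $\theta_0\in(0,1)$ such that
\begin{equation}\label{D}
\rho(n,m)\le C(\theta_0^m+n^{-\delta_0})\,r(n)\qquad\text{for }n\ge1,\ m\ge BL(n).
\end{equation}
If $L$ is bounded, this holds for all $m\ge1$.
\end{proposition}

\begin{proof}
Suppose first that only (C1) is assumed. By Lemma \ref{indep}, $\rho(n,m)\le\hm(\tau>m)+Cr(n)^2$. For $m\ge B\log(e+n)$ with $B$ large, this is at most $Cn^{-\alpha/2}r(n)$.

Now assume (C2)--(C4) and \CL. By (C4), $H_n$ meets a standard curve in length at most $Cn^{1-t}$. For $k>n$, \eqref{width} and $\Lambda(k)\ge\Lambda(n)$ give
\[
\hm(X_m>n\mid R=k)\le Cn^{1-t}\Z(\G_m^{(k)})\le C\Big(\frac kn\Big)^t\Big(\theta^m\frac n{\Lambda(n)}+n^{1-p}\Big).
\]
A probability does not exceed its $\eta$th power when $0<\eta\le1$. Summing over $k>n$, we get
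\begin{equation}\label{basic}
\rho(n,m)\le C\Big(\theta^m\frac n{\Lambda(n)}+n^{1-p}\Big)^\eta\int_{H_n}(R/n)^{t\eta}\,d\hm\qquad(n,m\ge1).
\end{equation}
Choose $\eta$ with $t\eta<\alpha$, so that the integral is at most $Cr(n)$ by \eqref{trunc}. If $m\ge2L(n)/|\log\theta|$, then $\theta^mn/\Lambda(n)\le\theta^{m/2}$, and \eqref{D} follows. If $L$ is bounded, the remaining values of $m$ are covered by $\rho(n,m)\le\hm(H_n)\le Cr(n)$.
\end{proof}

\begin{remark}
The proofs of Theorems \ref{main} and \ref{exact}(a) use the geometry only through \eqref{D}. This estimate can also follow from the shape of $H_n$, with no knowledge of expansion rates. Suppose that \eqref{growth} holds, that $H_n$ meets every standard curve in length at most $w_n\ll n^{-\delta_0}$, and that $\hm(\,\cdot\,|H_n)$ is a standard family with $\Z\ll1/w_n$. Then \eqref{width} gives $\rho(n,m)\le C(\theta^m+w_n)\hm(H_n)$, which implies \eqref{D} with $L=1$.
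\end{remark}

For integers $n\ge0$, let
\[
N_n=\#\{0\le j<\sigma:X_j>n\}
\]
be the number of excursions longer than $n$ in a column of $\dhat$. It is a function on $\dnull$, and
\begin{equation}\label{layer}
N_0=\sigma,\qquad\int N_n\,d\mu_0=\bs\,\hm(H_n),\qquad\sum_{0\le k<n}N_k=\sum_{0\le j<\sigma}\min(X_j,n).
\end{equation}
Let $g\ge0$, and let $\phi$ be non-decreasing with $\phi(0)=0$. Then
\begin{equation}\label{tele}
\int_{\dnull}\phi\Big(\sum_{0\le j<\sigma}g(X_j)\Big)d\mu_0
=\bs\int_{\dhat}\Big[\phi\Big(\sum_{0\le j<\tau}g(X_j)\Big)-\phi\Big(\sum_{1\le j<\tau}g(X_j)\Big)\Big]d\hm,
\end{equation}
because the bracket telescopes when summed over a column. Taking $g=1_{(n,\infty)}$ and $\phi(x)=(x-1)_+$ gives
\begin{equation}\label{excess}
\int(N_n-1)_+\,d\mu_0\le\bs\sum_{m\ge1}\rho^*(n,m).
\end{equation}
Finally, $(h-n)_+\ge\sum_{j<\sigma}(X_j-n)_++n(N_n-1)_+$ pointwise. Integration yields, under (C1) alone,
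\begin{equation}\label{convex}
\sum_{k\ge n}\mu_0(A_k)\ge\bs\sum_{k\ge n}\hm(H_k)+n\int(N_n-1)_+\,d\mu_0.
\end{equation}
This explains why the loss in Theorem \ref{sharp}(b) can only occur along a subsequence.

\begin{lemma}\label{moments}
In either setting of Theorem \ref{main}, for every $s\ge1$,
\begin{equation}\label{N}
\int N_n^s\,d\mu_0\le C_sL(n)^{s-1}r(n)\qquad(n\ge1).
\end{equation}
If moreover $s>\alpha$, then
\begin{equation}\label{Mom}
\int\Big(\sum_{0\le k<n}N_k\Big)^sd\mu_0\le C_sL(n)^{s-1}n^sr(n)\qquad(n\ge1).
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for every $a>0$,
\begin{equation}\label{fast}
\rho^*(n,m)\le C_am^{-a}r(n)\qquad\text{for }m\ge BL(n).
\end{equation}
For $m\le n^{\delta_0/a}$ this follows from \eqref{D}. For larger $m$, the quantity $1/r(n)$ is bounded by a constant times a fixed power of $m$, whereas $\rho^*(n,m)\le\hm(\tau>m)$ is exponentially small in $m$.

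Apply \eqref{tele} with $g=1_{(n,\infty)}$ and $\phi(x)=x^s$. The bracket vanishes outside $H_n$. On $H_n$, let $m$ be the largest $j<\tau$ with $X_j>n$. The first sum in the bracket is then at most $m+1$, so the bracket is at most $s(m+1)^{s-1}$. Therefore
\[
\int N_n^s\,d\mu_0\le s\bs\Big[(BL(n)+1)^{s-1}\hm(H_n)+\sum_{m\ge BL(n)}(m+1)^{s-1}\rho^*(n,m)\Big],
\]
and \eqref{fast} with $a=s+1$ gives \eqref{N}.

By Minkowski's inequality and the monotonicity of $L$,
\[
\Big\|\sum_{0\le k<n}N_k\Big\|_s\le\|\sigma\|_s+CL(n)^{1-1/s}\sum_{1\le k<n}r(k)^{1/s}.
\]
For $s>\alpha$, the index of $r^{1/s}$ exceeds $-1$. So the last sum is at most $Cn\,r(n)^{1/s}$, and $n\,r(n)^{1/s}\to\infty$. This proves \eqref{Mom}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of part (a)]
Put $u=\lceil n/L(n)\rceil$, so that $u\le n$ and $u\to\infty$. Fix $s>\max(1,\alpha)$. If $h>n$, then $\sum_{0\le k<n}N_k\ge n$ by \eqref{layer}. Hence either the terms with $k<u$, or those with $u\le k<n$, add up to at least $n/2$. Apply Markov's inequality, with \eqref{Mom} in the first case and with the first moment in the second:
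\[
\mu_0(A_n)\ll\frac{L(n)^{s-1}u^sr(u)}{n^s}+\frac1n\sum_{u\le k<n}r(k)
\ll\frac{u\,r(u)}n+\frac1n\sum_{u\le k<n}r(k).
\]
Since $u\,r(u)\asymp\sum_{n/(2L(n))\le k\le u}r(k)$, the first assertion follows. If $\alpha>1$ or $L$ is bounded, then $\sum_{u\le k<n}r(k)\ll u\,r(u)$, which gives the second.
\end{proof}

\begin{proof}[Proof of part (b)]
By the Cauchy-Schwarz inequality, \eqref{layer} and \eqref{N},
\[
\mu_0(A_n)\ge\mu_0(N_n\ge1)\ge\frac{(\int N_n\,d\mu_0)^2}{\int N_n^2\,d\mu_0}\gg\frac{r(n)^2}{L(n)r(n)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{exact}}

Here $L$ is bounded, so \eqref{D} and \eqref{fast} hold for all $m\ge1$.

\begin{proof}[Proof of part (a)]
Let $\nu$ be the measure $\alpha y^{-\alpha-1}dy$ on $(0,\infty)$.

\textit{Step 1: moments of $\Sigma$.} For $j\ge1$ and $x>0$, weak convergence gives
\[
\PP(\Theta_j>x)\le\liminf_{n\to\infty}\hm(X_0>n,\ X_j>xn)/r(n).
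\]
If $x\le1$, the numerator is at most $\rho(\lfloor xn\rfloor,j)$. If $x\ge1$, it is at most $\rho(n,j)$ and at most $\hm(H_{xn})$. So by \eqref{D}, for every $\eta\in(0,1)$,
\[
\PP(\Theta_j>x)\le
\begin{cases}
\min(1,C\theta_0^jx^{-\alpha})\le C\theta_0^{j\eta}x^{-\alpha\eta},&x\le1,\\
\min(C\theta_0^j,x^{-\alpha})\le C\theta_0^{j\eta}x^{-\alpha(1-\eta)},&x\ge1.
\end{cases}
\]
Given $0<q<\alpha$, choose $\eta$ with $\alpha\eta<q<\alpha(1-\eta)$. Then $\E\Theta_j^q\le C\theta_0^{j\eta}$, and hence $\E\Sigma^q<\infty$.

\textit{Step 2: finitely many excursions.} For $y>0$ and bounded continuous $\psi$,
\[
\frac1{r(n)}\int_{H_{yn}}\psi(X_1/X_0,\dots,X_m/X_0)\,d\hm\to y^{-\alpha}\,\E\psi(\Theta_1,\dots,\Theta_m).
\]
So, conditionally on $H_{\eps n}$, the variable $X_0/n$ and the vector of ratios converge jointly to independent limits. It follows that
\begin{equation}\label{fdd}
\frac1{r(n)}\int\Psi(X_0/n,\dots,X_m/n)\,d\hm\to\int\E\Psi(y\Theta_0,\dots,y\Theta_m)\,d\nu(y)
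\end{equation}
for every bounded continuous $\Psi$ that vanishes when its first argument is at most $\eps$.

\textit{Step 3: the long excursions of a column.} Let $\phi:[0,\infty)\to[0,1]$ be Lipschitz, non-decreasing and zero on $[0,\frac12]$. Put $h_{\eps,n}=\sum_{j<\sigma}(X_j/n-\eps)_+$, and for $0\le m\le\infty$ put
\[
\Psi_{\eps,m}(x_0,x_1,\dots)=\phi\Big(\sum_{j=0}^m(x_j-\eps)_+\Big)-\phi\Big(\sum_{j=1}^m(x_j-\eps)_+\Big)\in[0,1].
\]
By \eqref{tele}, $\int\phi(h_{\eps,n})\,d\mu_0=\bs\int\Psi_{\eps,\tau-1}(X_0/n,X_1/n,\dots)\,d\hm$. Replace $\tau-1$ by a fixed $m\ge1$. The integrand changes only if $X_0>\eps n$ and $X_j>\eps n$ for some $j$ with $m<j<\tau$ or $\tau\le j\le m$. By Lemma \ref{indep} and \eqref{fast}, this event has measure at most
\[
\sum_{j>m}\rho^*(\lfloor\eps n\rfloor,j)+Cm\,\hm(H_{\eps n})^2\le\big(C_\eps m^{-1}+o(1)\big)r(n).
\]
Let $n\to\infty$ using \eqref{fdd}, and then let $m\to\infty$ using bounded convergence on $\{y>\eps\}$. We obtain
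\[
\lim_{n\to\infty}\frac1{r(n)}\int\phi(h_{\eps,n})\,d\mu_0=\bs\int\E\Psi_{\eps,\infty}(y\Theta_0,y\Theta_1,\dots)\,d\nu(y).
\]
For all $\eps\ge0$, the function under the expectation is at most $\min(1,Cy)\,1_{\{y(1+\Sigma)>1/2\}}$. Choose $q$ with $\max(0,\alpha-1)<q<\alpha$. By Step 1, this bound has expectation at most $\min(1,Cy^{1+q})$, which is $\nu$-integrable. So we may let $\eps\to0$ under the integral. By scaling, $\int\phi(ay)\,d\nu(y)=a^\alpha\int\phi\,d\nu$ for $a\ge0$. Tonelli's theorem now shows that $\kappa<\infty$ and
\begin{equation}\label{smooth}
\lim_{\eps\to0}\lim_{n\to\infty}\frac1{r(n)}\int\phi(h_{\eps,n})\,d\mu_0=\bs\kappa\int\phi\,d\nu.
\end{equation}

\textit{Step 4: the short excursions.} Fix $\zeta\in(0,\frac14)$ and $s>\max(1,\alpha)$. We have $h/n-h_{\eps,n}=n^{-1}\sum_{j<\sigma}\min(X_j,\eps n)$. By \eqref{layer}, \eqref{Mom} and Markov's inequality,
\[
\limsup_{n\to\infty}\mu_0(h/n-h_{\eps,n}>\zeta)/r(n)\le C\zeta^{-s}\eps^{s-\alpha}.
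\]
Choose $\phi_\pm$ as in Step 3, with $1_{[1+\zeta,\infty)}\le\phi_-\le1_{(1,\infty)}$ and $1_{[1-\zeta,\infty)}\le\phi_+\le1_{(1-2\zeta,\infty)}$. Then
\[
\int\phi_-(h_{\eps,n})\,d\mu_0\le\mu_0(A_n)\le\int\phi_+(h_{\eps,n})\,d\mu_0+\mu_0(h/n-h_{\eps,n}>\zeta).
\]
Divide by $r(n)$, and let $n\to\infty$ and then $\eps\to0$. By \eqref{smooth}, all limit points of $\mu_0(A_n)/r(n)$ lie between $\bs\kappa(1+\zeta)^{-\alpha}$ and $\bs\kappa(1-2\zeta)^{-\alpha}$. Let $\zeta\to0$.
\end{proof}

\begin{proof}[Proof of part (b)]
By \eqref{basic} and \eqref{trunc}, $\rho(n,j)=o(r(n))$ for each $j\ge1$. Hence, for $0<x<1$,
\[
\hm(X_0>n,\ X_j>xX_0)\le\rho(\lfloor xn\rfloor,j)=o(r(n)).
\]
So the tail process exists and is zero, and part (a) applies with $\kappa=1$.
\end{proof}

\begin{proof}[Proof of part (c)]
Now \eqref{basic} gives $\rho(n,m)\le Cn^{-(p-1)\eta}r(n)$ for all $m\ge1$. Let $b$ be a large constant. In \eqref{excess}, use this bound for $m\le b\log n$, and use $\rho^*(n,m)\le\hm(\tau>m)$ for the other terms. We obtain, for some $\delta_1>0$,
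\[
\int(N_n-1)_+\,d\mu_0\ll n^{-\alpha-\delta_1}.
\]
The lower bound follows, since
\[
\mu_0(A_n)\ge\mu_0(N_n\ge1)=\bs\,\hm(H_n)-\int(N_n-1)_+\,d\mu_0.
\]

For the upper bound, put $u=\lfloor n^{1-\delta}/(b\log n)\rfloor$. Suppose that $h>n$, that $\sigma\le b\log n$, and that no excursion in the column is longer than $n-n^{1-\delta}$. After a longest excursion is removed, the others still add up to more than $n^{1-\delta}$. So $N_u\ge2$. Therefore
\[
\mu_0(A_n)\le\bs\,\hm(H_{n-n^{1-\delta}})+\mu_0(\sigma>b\log n)+Cu^{-\alpha-\delta_1}.
\]
The last two terms are $O(n^{-\alpha-\delta})$ once $\delta$ is so small that $(1-\delta)(\alpha+\delta_1)>\alpha+\delta$.

Finally let $\alpha>1$. A given value of $R$ satisfies $k-k^{1-\delta}<R\le k$ for $O(R^{1-\delta})$ integers $k$. So, by \eqref{trunc},
\[
\sum_{k>n}\hm(k-k^{1-\delta}<R\le k)\ll\int_{H_{n/2}}R^{1-\delta}\,d\hm\ll n^{1-\delta}r(n),
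\]
and the last assertion follows by summation.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}

We may assume that one of the two upper limits is finite. Then
\begin{equation}\label{crude}
\mu_0(A_n)\ll n^{-3\alpha/4}.
\end{equation}
This is clear if $\mu_0(A_n)\ll r(n)$. If $b_n\ll r(n)$, then $\hm(H_n)\ll m_nr(n)$, and \eqref{crude} follows from the usual bound $\mu_0(A_n)\le\mu_0(\sigma>l)+\bs\,\hm(H_{n/l})$. Here and below $l=\lceil b\log n\rceil$, with $b$ so large that $\mu_0(\sigma>l)+\hm(\tau>l)=o(r(n))$.

Write $m=m_n$, and let $E_j(u)=\F^{-j}A_u$. This is the event that a column with $h>u$ starts at time $j$. Then $\hm(E_j(u))=\mu_0(A_u)/\bs$, and
\begin{equation}\label{two}
\hm(E_i(u)\cap E_j(u))\le C\mu_0(A_u)^2\qquad(i<j).
\end{equation}
Indeed, $A_u\cap\F^{-(j-i)}\dnull$ is a disjoint union of cylinders. On each of them $\F^{j-i}$ equals $F_0^k$, where $k$ is the length of the cylinder, so \eqref{GM} applies.

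Suppose that $E_j(n)$ occurs for some $0\le j<m-l$, and that the corresponding column has $\sigma\le l$. Then $X_0+\dots+X_{m-1}>n$. By Bonferroni's inequality and \eqref{two},
\[
mb_n\ge\frac{m-l}{\bs}\big(\mu_0(A_n)-\mu_0(\sigma>l)\big)-Cm^2\mu_0(A_n)^2.
\]

For the other direction, stationarity gives $mb_n=\hm(X_l+\dots+X_{l+m-1}>n)$. If $\tau\le l$, these $m$ excursions belong to columns starting at times $j<m+l$. Fix $\eps\in(0,1)$. If the excursions add up to more than $n$, then either one of these columns has $h>(1-\eps)n$, or two of them have $h>\eps n/(m+l)$. Thus
\[
mb_n\le\hm(\tau>l)+\frac{m+l}{\bs}\,\mu_0(A_{(1-\eps)n})+C(m+l)^2\mu_0(A_{\eps n/(m+l)})^2.
\]
By \eqref{crude}, both quadratic terms are $o(r(n))$. Since $l=o(m)$, we have shown that
\[
(1-o(1))\mu_0(A_n)-o(r(n))\le\bs b_n\le(1+o(1))\mu_0(A_{(1-\eps)n})+o(r(n)).
\]
Divide by $r(n)$ and take upper or lower limits. As $\lfloor(1-\eps)n\rfloor$ takes every large integer value, replacing $A_n$ by $A_{(1-\eps)n}$ multiplies either limit by $(1-\eps)^{-\alpha}$. Letting $\eps\to0$ completes the proof.\qed

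\section{Corollaries and applications}\label{corollaries}

\subsection{Moments of the return time}

At and above the threshold, the two return times have the same finite moments. No regularity of the tails is needed for this.

\begin{theorem}\label{Lq}
Let $T$ satisfy \textup{(C1)--(C4)} and \CL{} with $\Lambda(k)\gg k$, and let $1\le q<\infty$. Then $h\in L^q(\mu_0)$ if and only if $R\in L^q(\hm)$.
\end{theorem}

\begin{proof}
One direction follows from $h^q\ge\sum_{j<\sigma}X_j^q$. Conversely, let $R\in L^q$ and put
\[
v(n)=n^{-q-1}+\int_{H_n}(R/n)^{1/2}\,d\hm.
\]
Then $\sum_nn^{q-1}v(n)<\infty$, because $R^{1/2}\sum_{n<R}n^{q-3/2}\le CR^q$. By \eqref{basic} with $\eta=1/(2t)$, the bound \eqref{D} holds with $v$ in place of $r$ and with $L=1$. Apart from \eqref{D}, the proof of \eqref{N} used only that $r$ dominates $\hm(H_n)$ and some negative power of $n$. Hence $\int N_k^s\,d\mu_0\le C_sv(k)$.

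Take $s=q+2$. H\"older's inequality gives $(\sum_{k=1}^nN_k)^s\le Cn^{s-1-q}\sum_{k=1}^nk^qN_k^s$. By \eqref{layer} and Markov's inequality,
\[
\mu_0(A_n)\le\mu_0(\sigma\ge n/2)+Cn^{-1-q}\sum_{k=1}^nk^qv(k).
\]
Therefore $\sum_nn^{q-1}\mu_0(A_n)\le C+C\sum_kk^{q-1}v(k)<\infty$.
\end{proof}

\subsection{Decay of correlations}

Let $\mathcal H$ be the space of dynamically H\"older observables (see the Appendix), and let
\[
C_T(f,g,n)=\int f\cdot g\circ T^n\,d\mu_M-\int f\,d\mu_M\int g\,d\mu_M.
\]
We use two known results. First, if $\mu_0(A_n)\ll v(n)$ with $v$ regularly varying of index less than $-1$, then $|C_T(f,g,n)|\ll\sum_{k\ge n}v(k)$ for $f,g\in\mathcal H$. This is \cite[Theorem 2.10]{KKM}, in the form given in \cite[Section 4.1]{BK}. Second, let $\mu_0(A_n)\ll n^{-\beta}$ with $\beta>1$, and let $f,g\in\mathcal H$ be supported in $\M$. With $\bar h=\int h\,d\mu_0$, \cite[Theorem 7.4 and Proposition 3.2]{BMT} give
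\begin{equation}\label{BMT}
C_T(f,g,n)=\frac1{\bar h}\sum_{k>n}\mu_0(A_k)\int f\,d\mu_M\int g\,d\mu_M+O\big(n^{-\beta}\log n+n^{-2(\beta-1)}\big).
\end{equation}

\begin{theorem}\label{corr}
Consider either setting of Theorem \ref{main}, with $\alpha>1$.
\begin{itemize}
\item[(a)] For $f,g\in\mathcal H$ we have $|C_T(f,g,n)|\ll\frac n{L(n)}\,r\big(\frac n{L(n)}\big)$. In the systems constructed for Theorem \ref{sharp}(a), this order is attained by a Lipschitz observable.
\item[(b)] If $\hm(H_n)\asymp r(n)$, then $|C_T(f,g,n)|\gg n\,r(n)$ for all $f,g\in\mathcal H$ that are supported in $\M$ and have non-zero means.
\end{itemize}
\end{theorem}

\begin{proof}
Since $L$ is slowly varying, $r(n/L(n))/L(n)$ is regularly varying with index $-\alpha$. Theorem \ref{main}(a) therefore gives the upper bound. It also allows any $\beta\in(1,\alpha)$ in \eqref{BMT}, and for $\beta$ close to $\alpha$ the error there is $o(n\,r(n))$. Part (b) now follows from \eqref{convex}. For the last claim in (a), apply \eqref{BMT} to $f=g=1_{\dnull}$, which is Lipschitz in Example \ref{baker}.
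\end{proof}

For $r(n)=n^{-\alpha}$, condition (C1) alone thus gives the bound $(\log n/n)^{\alpha-1}$. The remaining logarithms can be present in the correlations themselves, so no other method can remove them.

\subsection{Almost sure invariance principle}

Let $\varphi$ be H\"older continuous with mean zero. It satisfies the almost sure invariance principle (ASIP) with rate $o(a_n)$ if its Birkhoff sums $S_n$ can be coupled with a Brownian motion $W$, possibly of zero variance, so that $S_n=W_n+o(a_n)$ almost surely. Let $\beta>2$. By \cite[Theorem 3.1]{CDKM}, the ASIP holds with rate $o(n^{1/\beta}(\log n)^{(\gamma+1)/\beta+\eps})$ for all $\eps>0$ if $\mu_0(A_n)\ll n^{-\beta}(\log n)^\gamma$, and with rate $o(n^{1/\beta})$ if $h\in L^\beta$. Theorems \ref{main} and \ref{Lq} turn this into the following.

\begin{theorem}
Let $T$ satisfy \textup{(C1)}, and let $\beta>2$.
\begin{itemize}
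\item[(a)] If $\hm(H_n)\ll n^{-\beta}$, then $\varphi$ satisfies the ASIP with rate $o(n^{1/\beta}(\log n)^{1+\eps})$ for every $\eps>0$.
\item[(b)] If \textup{(C2)--(C4)} and \CL{} hold with $\Lambda(k)\gg k$, and $R\in L^\beta$, then the rate is $o(n^{1/\beta})$.
\end{itemize}
\end{theorem}

\section{Examples}\label{examples}

\begin{example}\label{baker}\textbf{Chains of baker's maps: proof of Theorem \ref{sharp}}

\textit{Construction.} Fix a large $k_0$ such that $4k_0^{1-t}\le\frac12$ and $\sum_{k\ge k_0}r(k)k^{t-1}\le\frac18$. This is possible because $1<t<\alpha$. For $k\ge k_0$, let $\ell_k\ge1$ be integers with $2^{\ell_k}\lceil\Lambda(k)\rceil\le4k$, to be chosen later. Put
\[
a_k=\frac{r(k)}{k\ell_k},\qquad n_{k,i}=2^i\lceil\Lambda(k)\rceil\quad(1\le i\le\ell_k).
\]
The space $\M$ is the disjoint union of a unit square $\dnull$ and of rectangles $Q_{k,i}$ of width $n_{k,i}k^{-t}$ and area $a_k$. All sides of these rectangles are at most $\frac12$. We call $Q_{k,1},\dots,Q_{k,\ell_k}$ the $k$th chain.

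Cut $Q_{k,i}$ into $n_{k,i}$ vertical strips of width $k^{-t}$, and put $R=k+j$ on the $j$th strip. Thus $k<R\le5k$ on the $k$th chain. Cut $\dnull$ into vertical strips $V_k$ of width $a_k$, $k\ge k_0$, and eight further strips of equal width. Put $R=1$ on $\dnull$.

On each strip, $\T$ is affine and area preserving, with diagonal linear part:
\begin{itemize}
\item $V_k$ is mapped onto $Q_{k,1}$;
\item for $i<\ell_k$, the strips of $Q_{k,i}$ are mapped onto full-width horizontal strips that tile $Q_{k,i+1}$;
\item the strips of all the $Q_{k,\ell_k}$, together with the eight extra strips of $\dnull$, are mapped onto full-width horizontal strips that tile $\dnull$.
\end{itemize}
The areas match, so $\T$ is invertible modulo null sets and preserves the normalized area $\hm$. It expands horizontally by at least $2$. The function $R$ is integrable, since $\sum r(k)<\infty$. Let $T$ be the tower map over $\T$ on $M=\{(x,j):0\le j<R(x)\}$. For two points on the same floor of the same rectangle or square, let the distance be given by the maximum norm. All other distances are $1$.

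\textit{Condition (C1).} Let $\sigma$ be the first return time of $\T$ to $\dnull$. Let $\mathcal P$ be the partition of $\dnull$ by the sequence of strips visited before time $\sigma$. Then $F_0$ is a baker's map with countably many full affine branches, and $R$ is constant on $\T^\ell A$ for $A\in\mathcal P$, $\ell<\sigma(A)$. On $V_k$ we have
\begin{equation}\label{hk}
\sigma=1+\ell_k\le3+\log_2k,\qquad k\ell_k<h\le1+5k\ell_k,
\end{equation}
and elsewhere $\sigma=h=1$. Hence $\sigma$ has exponential tails. The map $T$ is an aperiodic tower over a Bernoulli shift, so it is mixing. For $x,y$ in one element of $\mathcal P$ and $j<h(x)$, the vertical distance of $T^jx,T^jy$ is at most that of $x,y$. Their horizontal distance is at most that of $F_0x,F_0y$. This gives the inequalities in the Appendix with $\gamma_0=\frac12$.

\textit{The other conditions.} The standard pairs are horizontal segments with the uniform measure. Then (C2) and (C3) are clear, and $\Z(\G)=2\int|\gamma|^{-1}d\lambda$. For $j\ge2$, a segment meets $\{R=j\}$ in at most one strip. Its width is $k^{-t}$ with $k\ge j/5$, so (C4) holds.

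For a single segment $\gamma$ we have $\Z(\T\gamma)=\Z(\gamma)\sum_V\lambda_V^{-1}$. The sum is over the strips $V$ met by $\gamma$, and $\lambda_V$ is the horizontal expansion on $V$. This sum is at most
\[
\frac{n_{k,i}}{n_{k,i+1}}=\frac12\ \text{ in }Q_{k,i}\ (i<\ell_k),\qquad n_{k,\ell_k}k^{-t}\le\frac12\ \text{ in }Q_{k,\ell_k}.
\]
In $\dnull$, the strips $V_k$ contribute at most $\sum a_kk^t\le\frac18$. The other eight contribute at most $|\gamma|+\frac28$, since for them $\lambda_V^{-1}$ is the width of $V$. Hence $\Z(\T\G)\le\frac12\Z(\G)+2$, which gives \eqref{growth}.

Each segment of $\G_1^{(j)}$, $j\ge2$, has length at least $\Lambda(k)k^{-t}$ for some $k\in[j/5,j)$. As $k/\Lambda(k)$ is non-decreasing, $\Lambda(j)\le5\Lambda(k)$. So $\Z(\G_1^{(j)})\le10j^t/\Lambda(j)$, and \CL{} follows.

\textit{The tail of $R$.} Let $\xi_k\in[1,5]$ be the value of $R/k$ at a uniformly chosen point of the $k$th chain. In each case below, $\xi_k$ converges in law to some $\xi$. The area of $H_n$ is then
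\[
\sum_{k\ge k_0}\frac{r(k)}k\,\PP(\xi_k>n/k)\sim r(n)\int_0^\infty x^{-\alpha-1}\PP(\xi>1/x)\,dx=\frac{\E\xi^\alpha}\alpha\,r(n).
\]
Here we used Karamata's theorem for $k\ge n$, and bounded convergence for $n/5\le k<n$. Thus $\hm(H_n)\sim c\,r(n)$.

\textit{Part (a).} Take $\ell_k=\lfloor\frac12\log_2(k/\Lambda(k))\rfloor$, which is admissible if $k_0$ is large. Then $n_{k,i}\le2\sqrt{k\Lambda(k)}=o(k)$, so $\xi=1$. Also $\ell_k\sim L(k)/\log4$. Let $2n/L(n)\le k\le4n/L(n)$. By \eqref{slow}, $L(k)\sim L(n)$, so $L(n)/2\le\ell_k\le L(n)$ for large $n$. By \eqref{hk}, $V_k\subset A_n$. Summing $a_k$ over these $k$ gives $\mu_0(A_n)\gg r(n/L(n))/L(n)$. The reverse bound is Theorem \ref{main}(a).

\textit{Part (b).} Let $u_1=k_0$ and $u_{i+1}=u_i^3$. Keep the previous $\ell_k$ for $k\in\bigcup_i[u_i,u_i^2]$, and put $\ell_k=1$ otherwise. Again $\xi=1$. If $k<u_i$, then $\ell_k=1$ or $k\le u_i^{2/3}$. For large $i$, \eqref{hk} gives $h\le6u_i$ on $V_k$ in both cases. Hence
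\[
\mu_0(A_{6u_i})\le\sum_{k\ge u_i}a_k\ll\frac{r(u_i)}{L(u_i)}+r(u_i^2)\ll\frac{r(6u_i)}{L(6u_i)}.
\]

\textit{Part (c).} Take $\ell_k=2$. The law of $\xi$ is the average of the uniform laws on $[1,3]$ and $[1,5]$. For $k\ge n$ we have $N_n=2$ on $V_k$, so $\int(N_n-1)_+\,d\mu_0\gg r(n)$. By \eqref{convex}, $\sum_{k\ge n}(\mu_0(A_k)-\bs\,\hm(H_k))\gg n\,r(n)$. This is incompatible with $\limsup_n\mu_0(A_n)/\hm(H_n)\le\bs$.\qed
\end{example}

\begin{example}\textbf{Falling balls and billiards with flat points}

Conditions (C1)--(C5) and $\hm(H_n)\asymp n^{-\alpha}$ are checked in \cite[Section 5]{BK} for Wojtkowski's two falling balls \cite{BBNV}, where $\alpha=3$. The same is done there for the billiards of \cite{CZflat} with flat points of order $\beta>2$, where $\alpha=2\beta/(\beta-2)$. For both, Theorem \ref{exact}(c) gives a $\delta>0$ such that
\[
\sum_{k>n}\mu_0(A_k)=\bs\big(1+O(n^{-\delta})\big)\sum_{k>n}\hm(H_k).
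\]
\end{example}

\begin{example}\textbf{Bunimovich flowers}

Let $Q$ be a flower table as in \cite[Section 8]{CZ05}. Its focusing components are circular arcs with radii $\varrho_i$ and opening angles $\omega_i<\pi$, whose discs lie in $Q$. The set $\M$ consists of the dispersing collisions and the first collision of each series along a focusing arc. Conditions (C1)--(C5) are checked in \cite[Example 2]{BK}, with the conclusion $\mu_0(A_n)\asymp n^{-3}$. We can now give the constant.

Let $E_n$, $n\ge1$, be the set of collisions on a focusing arc whose next $n$ collisions lie on the same arc. An orbit making the angle $\psi$ with the tangent advances along the arc by the central angle $2\psi$ at each step. For each of the two orientations, $\mu_M$ has density $\sin\psi/(2|\partial Q|)$ with respect to arclength and $\psi$. So
\[
\mu_M(E_n)=\sum_i\frac{\varrho_i}{|\partial Q|}\int_0^{\omega_i/2n}(\omega_i-2n\psi)\sin\psi\,d\psi
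=\frac{\sum_i\varrho_i\omega_i^3}{24|\partial Q|}\,n^{-2}+O(n^{-4}).
\]
We have $TE_{n+1}\subset E_n$ and $H_n=E_n\setminus TE_{n+1}$, so $\mu_M(H_n)=\mu_M(E_n)-\mu_M(E_{n+1})$. By Kac's formula, $\bs\,\hm(H_n)=\bar h\,\mu_M(H_n)$. Theorem \ref{exact}(c) therefore gives, for some $\delta>0$,
\[
\mu_0(A_n)=\bar h\,\frac{\sum_i\varrho_i\omega_i^3}{12|\partial Q|}\,n^{-3}+O(n^{-3-\delta}).
\]
\end{example}

\begin{remark}
The stadium offers a consistency check for Theorem \ref{exact}(a), although we do not verify the hypotheses here. It has $\alpha=2$ and linear expansion. The ratio of consecutive long excursions has limiting density $\frac38x^{-2}$ on $[\frac13,3]$ \cite{BG,CZ08}, whose mean is $\frac34\log3$. If $\Theta_j$ is a product of $j$ independent such ratios, then
\[
\kappa=1+2\E\Sigma=\frac{4+3\log3}{4-3\log3}.
\]
This is the factor found in \cite{BG,BMT} by means of the non-standard limit theorem.
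\end{remark}

\appendix
\section{Appendix: metric conditions on the tower}

For the full definition of a two-sided CMZ structure see \cite[Section 7]{BMT} and \cite{BK}. In addition to the properties listed in Section \ref{conditions}, (C1) requires the following. The space $(M,d)$ is a bounded metric space and $T$ is mixing. The map $F_0$ has a measure preserving factor which is a full-branch Gibbs-Markov map, and $\mathcal P$ is the lift of its partition. Let $s(x,y)$ be the least $n\ge0$ for which $F_0^nx$ and $F_0^ny$ lie in different elements of $\mathcal P$. There are $K>0$ and $\gamma_0\in(0,1)$ such that, for $x,y\in\dnull$, $n\ge1$ and $0\le j<h(x)$,
\begin{align*}
d(F_0^nx,F_0^ny)&\le K\big(\gamma_0^n+\gamma_0^{s(x,y)-n}\big),\\
d(T^jx,T^jy)&\le K\big(d(x,y)+\gamma_0^{s(x,y)}\big),\\
d(T^jx,T^jy)&\le K\big(d(x,y)+d(F_0x,F_0y)\big)\qquad\text{if }s(x,y)\ge1.
\end{align*}
A bounded function $f$ on $M$ is dynamically H\"older if, for some $\vartheta\in(0,1)$,
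\[
|f(T^jx)-f(T^jy)|\le C\big(d(x,y)+\vartheta^{s(x,y)}\big)
\]
for all such $x,y,j$. After $d$ is replaced by a suitable power, this class contains any given H\"older function \cite[Proposition 7.3]{BMT}.

\end{document}
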